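# The generalized degrees of freedom of the X channel by one union bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang, Cadambe and Jafar determined the generalized degrees of freedom (GDoF) of the symmetric two-user Gaussian X channel. We give a short, self-contained proof of their theorem. One scheme covers every interference level α < 1 and works directly on the Gaussian channel. It splits each symbol into small digits and gives the digits random real weights. A union bound shows that the received points are well separated. The proof applies at every large SNR ρ and determines the sum capacity to within $O(\sqrt{\log\rho})$. The same argument over $\mathbb F_2$ gives the exact sum capacity of the symmetric deterministic X channel.

## 1. Results and prior work

Throughout, $\{i,j\}=\{1,2\}$, logarithms are binary unless a base is shown, and $z^+=\max(z,0)$.

An X channel has two transmitters, two receivers and four independent uniform messages. Transmitter $i$ sends $W_{ii}$ to receiver $i$ and $W_{ji}$ to receiver $j$. The sum capacity is the supremum of the total rates achievable with vanishing error probability. The symmetric real Gaussian X channel is

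$$
Y_i=\sqrt{\rho}\,X_i+\sqrt{\rho^{\alpha}}\,X_j+Z_i ,
$$

with unit input power constraints and independent standard white Gaussian noises. Write $C(\rho,\alpha)$ for its sum capacity, and define

$$
d(\alpha)=\begin{cases}
2-2\alpha, & 0\le\alpha<1/2,\\
2\alpha, & 1/2\le\alpha<3/4,\\
2-2\alpha/3, & 3/4\le\alpha<1,\\
1, & \alpha=1,\\
2\alpha-2/3, & 1<\alpha\le 4/3,\\
2, & 4/3<\alpha\le2,\\
2\alpha-2, & \alpha>2 .
\end{cases}
$$

The main theorem of Huang, Cadambe and Jafar [1] states that

$$
\limsup_{\rho\to\infty} \frac{C(\rho,\alpha)}{\frac12\log\rho}=d(\alpha).
$$

We prove it in the following stronger form.

**Theorem 1.** *For every fixed $\alpha\ge0$, as $\rho\to\infty$,*

$$
\tfrac12 d(\alpha)\log\rho-O\big(\sqrt{\log\rho}\,\big)\ \le\ C(\rho,\alpha)\ \le\ \tfrac12 d(\alpha)\log\rho+O(1).
$$

We also prove their deterministic theorem. Let $n\ge1$ and $m\ge0$ be the numbers of direct and cross signal levels, and let $q=\max(n,m)$. Identify $\mathbb F_2^q$ with $\mathbb F_2[x]/(x^q)$, so that the shift matrix becomes multiplication by $x$. The symmetric deterministic X channel is

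$$
Y_i=x^{q-n}X_i+x^{q-m}X_j .
$$

**Theorem 2.** *The sum capacity of this channel is $n\,d(m/n)$.*

The noisy-interference result of [1], described there as a by-product, is a separate statement. We neither use it nor reprove it.

### Previous proofs

The difficult half of these theorems is achievability. The proof in [1] has four parts (all comparisons refer to the arXiv version).

1. For $\alpha<2/3$, it quotes the capacity of the deterministic interference channel.
2. For $2/3\le\alpha<3/4$, it designs an assignment of bit levels.
3. For $3/4\le\alpha<1$, it proves a rank lemma using a cyclic decomposition, five tile shapes and a five-step tiling algorithm. A second version of the lemma handles a three-symbol extension. This part uses ten figures.
4. It outlines a transfer to the Gaussian channel. The transfer uses a rational approximation of $\alpha$, a special sequence of SNRs, carry-free digit expansions and multilevel coding.

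I know of no other proof of the full theorem. Motahari, Oveis Gharan and Khandani [2] obtain $4/3$ degrees of freedom for almost all fixed gains. Niesen and Maddah-Ali [3], who call the scheme of [1] "quite complicated", obtain a constant-gap approximation outside an outage set of gains. Both results exclude an exceptional set of channels, whereas Theorem 1 concerns prescribed gains.

### What is new

The new ingredient is the choice of constellation in Lemma 3. That lemma, followed by nearest-point decoding, replaces all four parts above. The four regimes of $\alpha<1$ differ only in the values of two numbers. The proof of Theorem 1 uses no deterministic model, interference-channel theorem or Diophantine approximation theorem. Its only outside tools are textbook ones: basic information inequalities, the Gaussian maximum-entropy bound and point-to-point random coding [4].

Several ingredients are borrowed.

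- The alignment pattern is that of [1], following [5, 6].
- Sending a private signal that reaches the other receiver at the noise level comes from [7].
- Converting a minimum distance into a rate by Fano's inequality follows [2, 8].
- The probability estimate in Lemma 3 is the elementary one behind the convergence half of the Khintchine–Groshev theorem. In [2, 3] such estimates are applied to the channel gains. Here the gains are fixed and the code is random. Generic choices of code parameters appear in other alignment problems in [9, 10].
- The converse bounds are, up to constants, those of [1], which build on [6, 7]. Only their derivation is shortened, and one derivation serves both models.

## 2. Preliminaries

**Reduction to $\alpha<1$.** Exchanging the receivers only relabels the messages. Hence $C(\rho,\alpha)=C(\rho^\alpha,1/\alpha)$ for $\alpha>0$, and the deterministic sum capacity is symmetric in $n$ and $m$. Since $d(\alpha)=\alpha\, d(1/\alpha)$, the cases $\alpha>1$ and $m>n$ follow from the cases $\alpha<1$ and $m<n$.

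If $\alpha=1$, the two outputs have the same conditional law given the inputs. Receiver 1 can then run both decoders, so $C\le\frac12\log(1+2\rho)$. A single message achieves $\frac12\log(1+\rho)$. In the same way, the deterministic sum capacity is $n$ when $m=n$.

From now on $0\le\alpha<1$, so that

$$
d(\alpha)=2\min\{\max(\alpha,1-\alpha),\ 1-\alpha/3\}. \tag{1}
$$

**Rescaling.** Put $P=\sqrt\rho>1$, $M=P^\alpha$ and $h=P^{\alpha-1}<1$. Multiplying the inputs by $M$ and the outputs by $h$ turns the Gaussian channel into

$$
Y_i=X_i+hX_j+hZ_i,\qquad\text{with power constraint } M^2. \tag{2}
$$

**Two exponents.** Define $\kappa$ and $\lambda$ by the following table.

| range of $\alpha$ | $\kappa$ | $\lambda$ |
|---|---|---|
| $[0,1/2]$ | $0$ | $0$ |
| $[1/2,2/3]$ | $2\alpha-1$ | $0$ |
| $[2/3,3/4]$ | $1-\alpha$ | $3\alpha-2$ |
| $[3/4,1)$ | $\alpha/3$ | $\alpha/3$ |

In every row, $0\le\lambda\le\kappa<1$,

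$$
2\kappa+\lambda\le\alpha,\qquad \kappa+\lambda\le(2\alpha-1)^+,\qquad \lambda\le(3\alpha-2)^+, \tag{3}
$$

and

$$
d(\alpha)=2(1-\alpha+\kappa+\lambda). \tag{4}
$$

## 3. The lower bound in Theorem 1

A receiver will have to distinguish combinations of the form $u+hv+h^2w$. With large integers $u,v,w$, such a combination can vanish, for example when $1/h$ is an integer. With integers much smaller than $1/h$, the first nonzero term dominates. We therefore split each symbol into small digits, and use random weights to pack the digits into one real number.

Set

$$
\sigma=\sqrt{\log P},\qquad L=\lceil 2^{\sigma}\rceil,\qquad Q=4L,
$$

$$
k=(\lfloor\kappa\log_QP\rfloor-2)^+,\qquad \ell=(\lfloor\lambda\log_QP\rfloor-2)^+ .
$$

Here $L$ is the size of the digit alphabet, and $k$ and $\ell$ are numbers of digits. Note that $\ell\le k\le\sigma$. Since $Q=P^{o(1)}$, we may take $P$ large enough that $Qh\le1/2$. We regard vectors of length $\ell$ as vectors of length $k$ by appending zeros.

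**Lemma 3.** *There is a vector $t\in[0,M/L^2]^k$ such that*

$$
|t\cdot(u+hv+h^2w)|\ge1
$$

*for every nonzero triple $(u,v,w)\in\mathbb Z^k\times\mathbb Z^k\times\mathbb Z^\ell$ with all entries in $(-2L,2L)$.*

*Proof.* If $k=0$ there are no such triples, so assume $k>0$. Say that a triple has *type* $0$, $1$ or $2$ according as its first nonzero vector is $u$, $v$ or $w$. Let $c_s$ be the number of triples of type $s$.

Each entry has at most $Q$ possible values. We have $\kappa>0$, $Q^k\le P^\kappa/Q^2$ and $Q^\ell\le P^\lambda$. So (3) gives

$$
c_0\le Q^{2k+\ell}\le P^{\alpha}/Q^2,\qquad c_1\le Q^{k+\ell}\le P^{2\alpha-1}/Q^2 .
$$

If $\ell=0$ then $c_2=0$. Otherwise $\lambda>0$, and $c_2\le Q^\ell\le P^{3\alpha-2}/Q^2$. Thus

$$
c_s\le Mh^s/Q^2\qquad(s=0,1,2).
$$

Choose $t$ uniformly from the cube. Fix a triple of type $s$ and put $\delta=u+hv+h^2w$. At a coordinate $r$ where the first nonzero vector of the triple has a nonzero entry,

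$$
|\delta_r|\ge h^s\big(1-2L(h+h^2)\big)\ge h^s(1-Qh)\ge h^s/2 .
$$

Given the other coordinates of $t$, the event $|t\cdot\delta|<1$ therefore confines $t_r$ to an interval of length at most $4/h^s$. Its probability is at most $4L^2/(Mh^s)$. The probability that some triple fails is at most

$$
\sum_{s=0}^2\frac{Mh^s}{Q^2}\cdot\frac{4L^2}{Mh^s}=\frac34<1. \qquad\blacksquare
$$

**The scheme.** Fix such a $t$, and put $N=\lfloor 1/(hL)\rfloor$. Transmitter $i$ sends

$$
X_i=t\cdot(a_i+hb_i)+p_i, \tag{5}
$$

where

$$
a_i\in\{0,\dots,L-1\}^k,\qquad b_i\in\{0,\dots,L-1\}^\ell,\qquad p_i\in\{0,\tfrac1N,\dots,\tfrac{N-1}N\}.
$$

The symbol $(a_i,p_i)$ is meant for receiver $i$, and the symbol $b_i$ is meant for receiver $j$.

The power constraint holds for large $P$, because $0\le X_i\le 2kM/L+1\le M$. For the last inequality, note that $k=0$ if $\alpha=0$, while $M\to\infty$ and $k/L\to0$ if $\alpha>0$.

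**Decoding a symbol.** By (2),

$$
Y_i=\underbrace{t\cdot\big(a_i+h(b_i+a_j)+h^2b_j\big)+p_i}_{\text{signal point}}+\,h(p_j+Z_i). \tag{6}
$$

The unwanted vectors $b_i$ and $a_j$ appear only through their sum. Distinct values of $(a_i,\ b_i+a_j,\ b_j,\ p_i)$ give signal points at distance at least $1/N\ge hL$. This is clear if only $p_i$ differs. Otherwise, Lemma 3 applied to the difference of the two triples shows that the inner products differ by at least $1$, while the values of $p_i$ differ by at most $1-1/N$.

Nearest-point decoding therefore recovers $(a_i,p_i)$ and $b_j$ whenever $|Z_i|<L/2-1$. By Chebyshev's inequality, it fails with probability at most $\varepsilon=(L/2-1)^{-2}$.

**The rate.** Give the four messages independent random codebooks with i.i.d. uniform symbols. Averaged over the other three codebooks, each message sees a discrete memoryless channel from its symbol to the estimate of that symbol. If the symbol alphabet is $\mathcal U$, Fano's inequality shows that the mutual information across this channel is at least $(1-\varepsilon)\log|\mathcal U|-1$.

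At rates below these mutual informations, the random coding theorem makes all four average error probabilities tend to zero. Their sum then tends to zero for some choice of codebooks. Hence

$$
C(\rho,\alpha)\ge 2(1-\varepsilon)\log\big(NL^{k+\ell}\big)-4 .
$$

By the choice of parameters,

$$
\log N=(1-\alpha)\log P-O(\sigma),
$$

$$
(k+\ell)\log L=(k+\ell)(\log Q-2)=(\kappa+\lambda)\log P-O(\sigma),
$$

and $\varepsilon\log P\to0$. By (4), $C(\rho,\alpha)\ge d(\alpha)\log P-O(\sigma)$. This is the lower bound in Theorem 1. $\blacksquare$

## 4. The upper bound in Theorem 1

Consider codes for (2) with length $T\to\infty$ and vanishing error probability. Let $R_{11},R_{12},R_{21},R_{22}$ be the rates of the corresponding messages, and let $R$ be their sum. Signals now denote blocks of length $T$. Write $W$ for all four messages. A bar denotes a complement: for example, $\overline W_{ii}$ consists of the three messages other than $W_{ii}$.

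Put $S_i=h(X_i+Z_j)$, so that $Y_j=X_j+S_i$. We use three properties of the channel.

**(a) Independence.** The two tuples $(W_{ii},W_{ji},X_i,S_i)$, for $i=1,2$, are independent.

**(b) Degradedness.** We have $I(W_{ji};Y_j\mid\overline W_{ji})\le I(W_{ji};Y_i\mid\overline W_{ji})$.

Indeed, the conditioning fixes $X_j$. Then $Y_i$ is equivalent to $X_i+hZ_i$, and $Y_j$ is equivalent to the noisier observation $X_i+Z_j$.

**(c) Entropy bounds.** For any subset $V$ of the messages,

$$
I(W;Y_i\mid V)\le TA,\qquad I(W;Y_i\mid S_i,V)\le TB,\qquad I(W;Y_i\mid S_i,X_j,V)\le TD,
$$

where

$$
A=\tfrac12\log(1+\rho+\rho^\alpha),\quad B=\tfrac12\log(1+\rho^\alpha+\rho^{1-\alpha}),\quad D=\tfrac12\log(1+\rho^{1-\alpha}).
$$

Indeed, each left side is a conditional differential entropy of $Y_i$ minus the differential entropy of $hZ_i$. The three conditional entropies are at most the unconditional entropies of

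$$
Y_i,\qquad Y_i-S_i/h=hX_j+hZ_i-Z_j,\qquad Y_i-S_i/h-hX_j=hZ_i-Z_j,
$$

respectively. The Gaussian maximum-entropy bound now gives (c).

**The rate bounds.** Put $J_i=I(W;S_i\mid W_{ji})$. By (a), and because $\overline W_{ii}$ determines $X_j$,

$$
J_i=I(W_{ii};S_i\mid \overline W_{ii})=I(W_{ii};Y_j\mid\overline W_{ii}).
$$

Write $\lesssim$ for an inequality that holds up to $o(T)$. Fano's inequality, the independence of the messages, the chain rule and (c) give

$$
\begin{aligned}
T(R_{ii}+R_{ij})+J_j&\lesssim I(W_{ii},W_{ij};Y_i\mid W_{ji})+I(W_{jj};Y_i\mid\overline W_{jj})\\
&=I(W;Y_i\mid W_{ji})\le\min\{TA,\ J_i+TB\}
\end{aligned} \tag{7}
$$

and

$$
TR_{jj}\lesssim I(W_{jj};S_j,Y_j\mid\overline W_{jj})\le J_j+TD. \tag{8}
$$

The bound $J_i+TB$ in (7) comes from adjoining $S_i$ to $Y_i$. Using (b) as well,

$$
\begin{aligned}
T(R_{ii}+R_{ij}+R_{ji})&\lesssim I(W_{ii},W_{ij};Y_i\mid W_{jj})+I(W_{ji};Y_i\mid\overline W_{ji})\\
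&=I(W;Y_i\mid W_{jj})\le TA .
\end{aligned} \tag{9}
$$

Summing the second bound in (7) over $i=1,2$ cancels $J_1+J_2$ and gives $R\le2B$.

Adding (8) to the first bound in (7) gives $R-R_{ji}\le A+D$, and (9) gives $R-R_{jj}\le A$. Summing both inequalities over $i=1,2$ gives $3R\le4A+2D$. Thus

$$
R\le\min\{2B,\ (4A+2D)/3\}. \tag{10}
$$

Up to $O(1)$, the numbers $A$, $B$ and $D$ equal $\log P$, $\max(\alpha,1-\alpha)\log P$ and $(1-\alpha)\log P$. By (1), the right side of (10) is $d(\alpha)\log P+O(1)$. This completes the proof of Theorem 1. $\blacksquare$

## 5. Proof of Theorem 2

By Section 2 we may assume $m<n$. Put $\alpha=m/n$, $\Lambda=\mathbb F_2[x]/(x^n)$ and $h=x^{n-m}$. Over $T$ uses, the channel is $Y_i=X_i+hX_j$ with signals in $\Lambda^T$.

**Converse.** Put $S_i=hX_i$. Property (a) is clear. Property (b) holds because $Y_j$ is a function of $(Y_i,X_j)$.

The signal $S_i$ determines the coefficients of $X_i$ of degree below $m$, and $hX_j$ has no terms of degree below $n-m$. So in each channel use, $S_i$ determines $\min(m,n-m)$ of the $n$ coefficients of $Y_i$, and $(S_i,X_j)$ determines $m$ of them. Hence (c) holds with

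$$
A=n,\qquad B=\max(m,n-m),\qquad D=n-m .
$$

The derivation of (10) applies unchanged, and (1) gives $R\le n\,d(\alpha)$.

**Achievability.** Let $K=x^m\Lambda^T$. Then $hK=0$ and $|K|=2^{(n-m)T}$. Put

$$
k=(\lfloor\kappa nT\rfloor-2)^+,\qquad \ell=(\lfloor\lambda nT\rfloor-2)^+ .
$$

Choose $t_1,\dots,t_k$ independently and uniformly from $\Lambda^T$, and write $t\cdot\delta=\sum_r\delta_rt_r$ for $\delta\in\Lambda^k$. Use the inputs (5) with $a_i\in\mathbb F_2^k$, $b_i\in\mathbb F_2^\ell$ and $p_i\in K$. Then

$$
Y_i=t\cdot\big(a_i+h(b_i+a_j)+h^2b_j\big)+p_i .
$$

Take a nonzero triple $(u,v,w)\in\mathbb F_2^k\times\mathbb F_2^k\times\mathbb F_2^\ell$ of type $s$, and put $\delta=u+hv+h^2w$. Some coordinate $\delta_r$ is $h^s$ times a polynomial with constant term $1$, which is a unit of $\Lambda$. Condition on all the weights except $t_r$. Then $t\cdot\delta \bmod K$ is uniform on a coset of $h^s(\Lambda^T/K)$. This coset has $2^{e_s}$ elements, where $e_s=T(m-s(n-m))^+$, that is,

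$$
(e_0,e_1,e_2)=nT\,\big(\alpha,\ (2\alpha-1)^+,\ (3\alpha-2)^+\big).
$$

So $\Pr[t\cdot\delta\in K]\le2^{-e_s}$.

There are at most $2^{2k+\ell}$, $2^{k+\ell}$ and $2^\ell$ triples of types $0$, $1$ and $2$. Types $0$ and $1$ occur only if $k>0$, and type $2$ only if $\ell>0$. By (3), there are therefore at most $2^{e_s}/4$ triples of type $s$. The union bound is again at most $3/4$, so some $t$ satisfies $t\cdot\delta\notin K$ for every nonzero triple.

Fix this $t$. By linearity, $Y_i \bmod K$ determines $(a_i,\ b_i+a_j,\ b_j)$, and subtraction then gives $p_i$. The code has zero error, and by (4) its sum rate is

$$
\frac{2\big((n-m)T+k+\ell\big)}{T}\ \ge\ n\,d(\alpha)-\frac{12}{T}.
$$

Letting $T\to\infty$ proves Theorem 2. $\blacksquare$
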